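\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{note}[theorem]{Note}

\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\cF{{\mathcal F}}
\newcommand\cI{{\mathcal I}}
\newcommand\cD{{\mathcal D}}
\newcommand\cB{{\mathcal B}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\let\wh=\widehat
\let\la=\lambda
\let\La=\Lambda

\begin{document}

\title{On co-Poisson sums and the Krein string of Zeta}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Burnol proved that the smooth co-Poisson sums and the evaluators at the
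zeros of the Riemann zeta function together span the Sonine space
$K_\la$, except perhaps for countably many $\la$. We prove that there is
no exception, and moreover that the Krein string of the zeta function is
absolutely continuous with almost everywhere positive density. Both
results are unconditional and follow from a sharp criterion for
canonical systems.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The setting of this paper}

The zeta function singles out subspaces of $K=L^2(0,\infty)$ in three
ways: by generators, by equations, and by a growth condition.
$$\begin{array}{ccccc}
 & &\mbox{co-Poisson sums}& & \\
 &\diagup& &\diagdown& \\
\mbox{zeros}& &\overline{\qquad\qquad}& &\mbox{exponential type}
\end{array}$$
Burnol \cite{Bur} showed that the three descriptions very nearly agree.
We are concerned with the gap that remained.

We use the Mellin transform $\wh f(s)=\int_0^\infty f(u)u^{-s}du$, the
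cosine transform $\cF_+f(u)=2\int_0^\infty\cos(2\pi uv)f(v)\,dv$, and
the inversion $If(u)=f(1/u)/u$. The \emph{Sonine space} $K_\la$ consists
of the $f\in K$ such that $f$ and $\cF_+f$ vanish on $(0,\la)$. For such
$f$ the function $\pi^{-s/2}\Gamma(s/2)\wh f(s)$ is entire, and its
$k$-th derivative at $\rho$ equals $\int fZ^\la_{\rho,k}$ for a unique
$Z^\la_{\rho,k}\in K_\la$. Let $Z_\la$ be the closed span of these
evaluators, where $\rho$ is a non-trivial zero of $\zeta$ and $k$ is
less than its multiplicity.

The \emph{co-Poisson sum} of a function $\alpha$ is
$$\sum_{n\geq1}\frac{\alpha(u/n)}n-\wh\alpha(1).$$
Its cosine transform is the co-Poisson sum of $I\alpha$ \cite{DW,Bur}.
For $0<\la<1$ and $\La=1/\la$ one defines three spaces:
\begin{itemize}
\item $P_\la$ consists of the square-integrable co-Poisson sums of
functions $\alpha\in L^1(\la,\La)$;
\item $W'_\la$ consists of those for which
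$\wh\alpha(0)=\wh\alpha(1)=0$;
\item $W_\la$ is the closure of those for which, in addition, $\alpha$
is smooth on $(0,\infty)$.
\end{itemize}
The space $H\!P_\la=K_\la\ominus W_\la$ is Burnol's approximation to a
Hilbert-P\'olya space.

The main theorem of \cite{Bur} (Theorem 6.14) gives $K_\la=Z_\la$ for
$\la\geq1$ and $K_\la=W'_\la\perp Z_\la$ for $\la<1$. It also gives
$W_\la=W'_\la$ outside an at most countable set of $\la$'s. This last
statement comes from separability, so it decides no individual value of
$\la$. Burnol asks whether exceptions exist, and relates the question to
the Krein string of the measure $|\zeta(\frac12+it)|^2dt/2\pi$. The
difficulty is that smoothing $\alpha$ enlarges its support, while
cutting off or contracting the support displaces frequencies, which is
hard to control against so irregular a weight.

\subsection{The results and their antecedents}

Our main theorem (\ref{main}) says first that
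$$W_\la=W'_\la\quad\mbox{and}\quad H\!P_\la=Z_\la
\qquad\mbox{for every }0<\la<1 .$$
This excludes point masses and gaps in the string. We prove more: the
string has no singular part of any kind. It follows that there is a
\emph{unitary} operator $U$ of $K$ with the intertwining and support
properties of co-Poisson summation:
$$UI=\cF_+U,\qquad U\big(L^2(\la,\La)\big)=P_\la\quad(0<\la<1).$$
Theorem \ref{regular} adds quantitative information on the density of
the string.

The tool is a general criterion (\ref{criterion}). Let $S(y)$ be the
logarithm of the ratio of the arithmetic to the geometric Poisson mean
of a spectral measure at the point $iy$. If
$$\int^\infty e^{-S(y)/2}\,\frac{dy}y=\infty ,$$
then the Hamiltonian has no singular part at any positive exponential
type. This growth condition is sharp (\ref{sharp}). It tolerates mean
squares of size $T\log^2T$, so it also covers Dirichlet $L$-series and
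the zeta functions of quadratic fields. For an abelian field of degree
$n$ we prove that there are at most $n-1$ exceptions.

The general theory is due to Krein and de~Branges \cite{Bra,DM,Rom}.
Belov and Borichev \cite{BB} showed that for general measures
exceptional types can occur at every point of a prescribed countable
subset of $(0,\pi)$. They also showed that none occurs for a positive
$C^1$ weight of Szeg\H o class whose logarithm has a Lipschitz conjugate
function. Closest to our criterion is the theorem of Bessonov
\cite{Bes}, who obtained a Hamiltonian of determinant one, and a unitary
operator respecting supports, for weights bounded above and away from
zero. There $S(y)$ is bounded. Neither hypothesis holds for $|\zeta|^2$.
The entropy $S(y)$, and the idea that it controls the Hamiltonian at the
scale $1/y$, come from Bessonov and Denisov \cite{BD1,BD2} and from
\cite{Bes}. What we add is an estimate of the entropy required by a
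singular part, with the exact exponent.

\section{Canonical systems, exponential type, singular types}

In this section and the next, $\mu=w(t)\,dt+\mu_{\rm sing}$ is a
\emph{Szeg\H o measure}, that is, a positive measure on $\RR$ with
$$\int\frac{d\mu(t)}{1+t^2}<\infty,\qquad
\int\frac{\log w(t)}{1+t^2}\,dt>-\infty .$$
Norms are taken in $L^2(\mu)$. For non-real $z$ let
$\Pi_z(t)=|\Imag z|/(\pi|t-z|^2)$, and let $\Pi_z[\,\cdot\,]$ denote
integration against this kernel. The \emph{entropy} is
$$S(y)=\log\Pi_{iy}[\mu]-\Pi_{iy}[\log w]\qquad(y>0).$$
Let $\cI_a$ be the space of entire functions of exponential type at most
$a$ which belong to $L^2(\mu)$. Let $\cD_a\subset\cI_a$ consist of the
functions $\int\psi(v)e^{-izv}dv$ with $\psi\in C_c^\infty(-a,a)$.

\begin{lem}\label{evaluation}
Each $F\in\cI_a$ is of bounded type in both half-planes, and
$$|F(z)|^2\leq\frac{e^{2a|\Imag z|}}{\pi|\Imag z|}\,
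e^{-\Pi_z[\log w]}\,\|F\|^2 .$$
\end{lem}

\begin{proof}
Since $2\log^+|F|\leq|F|^2w+\log^-w$, the function $F$ is in the
Cartwright class. So it is of bounded type and
$\log|F(z)|\leq a|\Imag z|+\Pi_z[\log|F|]$ \cite[Ch.~III]{Koo}. By
Jensen's inequality
$\Pi_z[\log(|F|^2w)]\leq\log\big(\|F\|^2/(\pi|\Imag z|)\big)$.
\end{proof}

A \emph{Hamiltonian} is a measurable function $H$ on $[0,\infty)$ whose
values are real positive semi-definite $2\times2$ matrices of trace $1$.
Let $Y(x,z)=(A,B)^T$ solve
$$A'=-z(HY)_2,\qquad B'=z(HY)_1,\qquad Y(0,z)=(1,0)^T,$$
and put $\tau(x)=\int_0^x\sqrt{\det H}$ and
$$k_x(z,\omega)=\frac{B(x,z)\overline{A(x,\omega)}
-A(x,z)\overline{B(x,\omega)}}{\pi(z-\overline\omega)}
=\frac1\pi\int_0^xY(\cdot,\omega)^*HY(\cdot,z).$$
A point is \emph{regular} if it is not interior to an interval on which
$H$ is a constant matrix of rank one. We quote the following from the
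general theory.

\begin{theorem}[Krein, de~Branges; see \cite{Bra,DM,Rom}]\label{KdB}
There is a Hamiltonian $H$, diagonal if $\mu$ is even, with
$\int_0^xH_{11}>0$ for all $x>0$, such that:

{\bf a.} For regular $x>0$, $k_x$ is the reproducing kernel of a Hilbert
space $\cB_x$ of entire functions contained isometrically in $L^2(\mu)$.
These spaces increase with $x$, their union is dense, and each is stable
under $F\mapsto(F-F(z))/(\,\cdot-z)$.

{\bf b.} The elements of $\cB_x$ have exponential type at most
$\tau(x)$, and $\log|B(x,iy)|/|y|\to\tau(x)$ as $|y|\to\infty$.

{\bf c.} If $\det H>0$ almost everywhere, then
$f\mapsto\pi^{-1/2}\int_0^\infty Y(x,t)^TH(x)f(x)\,dx$ is unitary from
$L^2(H\,dx)$ onto $L^2(\mu)$, and carries the functions supported in
$[0,x]$ onto $\cB_x$.
\end{theorem}

We fix this $H$ and set $\cB_0=\{0\}$. The next lemma is classical for
even measures \cite[Ch.~6]{DM}. We need it for all $\mu$, and include
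the usual argument of de~Branges.

\begin{lem}\label{chain}
The function $\tau$ is unbounded. For $a\geq0$ the point
$x_a=\max\{x:\tau(x)\leq a\}$ is regular, and $\cI_a=\cB_{x_a}$.
\end{lem}

\begin{proof}
Suppose $\tau\leq a$ everywhere, and let $b>a$. Then $\sin(bz)/z$ is a
limit in norm of elements of $\cI_a$. By \ref{evaluation}, applied in
$\cI_b$, it is also their pointwise limit off $\RR$, so it obeys the
bound of \ref{evaluation} with the type $a$. This is impossible because
$\Pi_{iy}[\log w]=o(y)$.

The point $x_a$ is regular since $\tau(x)>a$ for $x>x_a$, and
$\cB_{x_a}\subset\cI_a$ by \ref{KdB}. Conversely let $F\in\cI_a$ and
$b>a$, and let $g\in L^2(\mu)$ be orthogonal to $\cB_{x_b}$. The
function $R(z)=B(x_b,z)/z=\pi k_{x_b}(z,0)$ and its difference quotients
lie in $\cB_{x_b}$. So for non-real $z$
$$\Psi(z):=\int\frac{F(t)-F(z)}{t-z}\,\overline g\,d\mu
=\int\frac{F\overline g\,d\mu}{t-z}
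-\frac{F(z)}{R(z)}\int\frac{R\overline g\,d\mu}{t-z}.$$
Thus $\Psi$ is entire and of bounded type in both half-planes. As
$F(iy)/R(iy)\to0$, we have $\Psi(iy)\to0$ when $|y|\to\infty$. By
Krein's theorem \cite[6.16]{Bur} $\Psi$ has exponential type zero, and
by the Phragm\'en-Lindel\"of principle it vanishes. Multiplying by
$z=iy$ and letting $y\to\infty$ gives $\int F\overline g\,d\mu=0$. Hence
$F\in\cB_{x_b}$ for every $b>a$.

After subtracting a projection we may assume $F\perp\cB_{x_a}$. Then
$|F(z)|^2\leq\|F\|^2\big(k_{x_b}(z,z)-k_{x_a}(z,z)\big)$. Since
$x_b\downarrow x_a$ as $b\downarrow a$, we get $F=0$.
\end{proof}

\begin{definition}
Let $N=\{x:\det H(x)=0\}$. A number $a>0$ is a \emph{singular type} if
$N\cap\tau^{-1}(V)$ has positive measure for every neighborhood $V$ of
$a$.
\end{definition}

\begin{lem}\label{density}
Assume that $\Pi_{t+iy_0}[\log w]\geq-C\log(2+|t|)$ for some $y_0>0$ and
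all real $t$. If $a>0$ is not a singular type, then $\cD_a$ is dense in
$\cI_a$.
\end{lem}

\begin{proof}
The set $\tau^{-1}(a)$ is a single point, so $x_b\uparrow x_a$ as
$b\uparrow a$. Then $k_{x_b}(\cdot,z)\to k_{x_a}(\cdot,z)$ in norm for
each $z$, and $\bigcup_{b<a}\cI_b$ is dense in $\cI_a$.

Let $F\in\cI_b$ with $b<a$. By \ref{evaluation} it has polynomial growth
on the lines $\Imag z=\pm y_0$, hence on $\RR$ by Phragm\'en-Lindel\"of.
Take $\varphi\in\cD_1$ with $\varphi(0)=1$. For $0<\epsilon<a-b$ the
function $F(z)\varphi(\epsilon z)$ is in $\cD_a$, by the Paley-Wiener
theorem. It tends to $F$ as $\epsilon\to0$, by dominated convergence.
\end{proof}

\section{The cost of a singular part, and a sharp criterion}

For a measurable $E\subset[0,\infty)$ we write $|E|$ for its Lebesgue
measure and $\ell(E)=\int_E\sqrt{\det H}$. The intervals $X$ in this
section are compact and contained in $\{\tau>0\}$.

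\begin{definition}
The \emph{cost} of $X=[x',x'']$ at height $y>0$ is
$$D_y(X)=\log\frac{k_{x''}(iy,iy)}{k_{x'}(iy,iy)}-2y\,\ell(X).$$
\end{definition}

The cost is additive under subdivision, and the entropy bounds it.

\begin{lem}\label{budget}
If $0<a<b$ and $ay\geq1$, then $D_y([x_a,x_b])\leq S(y)+3$.
\end{lem}

\begin{proof}
By \ref{chain}, $k_{x_a}(iy,iy)$ is the maximum of $|F(iy)|^2/\|F\|^2$
on $\cI_a$. The function $F(z)=\sin(a(z+iy))/(z+iy)$ has
$F(iy)=\sinh(2ay)/(2y)$ and $\|F\|^2\leq\pi e^{2ay}\Pi_{iy}[\mu]/y$.
Together with \ref{evaluation} this gives
$$k_{x_a}(iy,iy)\geq\frac{e^{2ay}(1-e^{-4ay})^2}{16\pi y\,\Pi_{iy}[\mu]},
\qquad
k_{x_b}(iy,iy)\leq\frac{e^{2by}}{\pi y}\,e^{-\Pi_{iy}[\log w]}.$$
Finally $16(1-e^{-4})^{-2}<e^3$.
\end{proof}

\begin{lem}\label{local}
One has $D_y(X)\geq0$. If $1\leq y\,\ell(X)\leq2$, then every measurable
$E\subset X$ satisfies
$$|E|\geq\frac1{28}\Big(\frac{\ell(E)}{\ell(X)}\Big)^2
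e^{-D_y(X)}\,|X| .$$
\end{lem}

\begin{proof}
Take $z=iy$ and $\kappa(x)=k_x(iy,iy)=\Imag(\overline AB)/(\pi y)>0$.
The real matrix $G=\Real(YY^*)/\Imag(\overline AB)$ is positive with
determinant $1$, and
\begin{equation}\label{logderiv}
(\log\kappa)'=\frac{y\,Y^*HY}{\Imag(\overline AB)}=y\tr(GH)
\geq2y\sqrt{\det H}.
\end{equation}
This proves $D_y(X)\geq0$.

For a real unit vector $v$ put $q=(v_1B-v_2A)/(v_1A+v_2B)$. Then
$\Imag q=1/(v^TGv)$ and $q'=z\,Y^THY/(v_1A+v_2B)^2$. Since
$|Y^THY|\leq Y^*HY$,
$$\big|(\log v^TGv)'\big|\leq\frac{|q'|}{\Imag q}
=\frac{y\,|Y^THY|}{\Imag(\overline AB)}\leq(\log\kappa)' .$$
Hence $G(\xi)\leq e^{|\log\kappa(x)-\log\kappa(\xi)|}G(x)$ for
$x,\xi\in X$.

Let $\Delta=D_y(X)+2y\,\ell(X)$ be the increment of $\log\kappa$ over
$X$, and choose $\xi$ where half of it has been attained. Write
$M(E)=\int_EH$. Then
$$2y\sqrt{\det M(X)}\leq y\tr\big(G(\xi)M(X)\big)
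\leq\int_Xe^{|\log\kappa-\log\kappa(\xi)|}\,d\log\kappa
\leq2e^{\Delta/2}.$$
As $e^{2u}/u^2<14$ for $1\leq u\leq2$, we obtain
$\det M(X)\leq14\,\ell(X)^2e^{D_y(X)}$.

The trace of $M(X)$ is $|X|$, so its smaller eigenvalue is at most
$28\,\ell(X)^2e^{D_y(X)}/|X|$. The same bound holds for the smaller
eigenvalue of $M(E)\leq M(X)$. The larger eigenvalue of $M(E)$ is at
most $|E|$. The product of the two is at least $\ell(E)^2$, by
Minkowski's determinant inequality. The lemma follows.
\end{proof}

\begin{prop}\label{tree}
If $\ell(X)>0$ and $|N\cap X|>0$, then
$\displaystyle\int_1^\infty e^{-D_y(X)}\,\frac{dy}y<\infty$.
\end{prop}

\begin{proof}
Cut $X$ into two intervals of equal $\ell$-measure, and repeat. The
$j$-th generation consists of $2^j$ intervals $Q$ with
$\ell(Q)=2^{-j}\ell(X)$. Let $d_j$ be the minimum of $D_y(X)$ for
$2^j\leq y\,\ell(X)\leq2^{j+1}$, attained at $y_j$. It suffices to prove
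$\sum e^{-d_j}<\infty$. Lemma \ref{local} applies at height $y_j$ to
each $Q$ of generation $j$, and the costs of these intervals add up to
$d_j$.

For $x$ not a division point, let $Q_j(x)$ be the interval of generation
$j$ containing $x$. We claim that
$$|Q_j(x)\setminus N|\,/\,|Q_j(x)|\longrightarrow0
\qquad\mbox{for almost every }x\in N\cap X .$$
Where $|Q_j(x)|\to0$, this is the Lebesgue density theorem. Otherwise
$Q_j(x)$ decreases to an interval of positive length and $\ell$-measure
zero. That interval lies in $N$ up to a null set, and the claim holds
again.

So there are $j_0$ and a set $N_0\subset X$ of positive measure,
containing no division point, such that every $Q$ of generation
$j\geq j_0$ which meets $N_0$ has $|Q\setminus N|\leq|Q|/(28e)$. Since
$\ell(Q\setminus N)=\ell(Q)$, Lemma \ref{local} gives $D_{y_j}(Q)\geq1$.
If $n_j$ is the number of these intervals, then $d_j\geq n_j$. The
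sequence $n_j$ is non-decreasing. We separate the indices $j\geq j_0$
into two classes.

The indices with $n_{j+1}>n_j$ have distinct values of $n_j$. They
contribute at most $\sum_{n\geq1}e^{-n}$ to $\sum e^{-d_j}$.

If $n_{j+1}=n_j$, each $Q$ of generation $j$ which meets $N_0$ has a
half $Q'$ which misses $N_0$. By \ref{local},
$|Q'|\geq e^{-d_j}|Q|/112$. So these halves have total length at least
$e^{-d_j}|N_0|/112$. Each $Q'$ is maximal among the intervals of our
subdivision which miss $N_0$, so no two of them overlap, whatever their
generations. These indices therefore contribute at most
$112\,|X|/|N_0|$.
\end{proof}

\begin{theorem}\label{criterion}
Let $n\geq1$. A Szeg\H o measure with
$$\int_1^\infty e^{-S(y)/(2n)}\,\frac{dy}y=\infty$$
has at most $n-1$ singular types. The same conclusion holds if, for all
$0<a<b$, the integral diverges with $D_y([x_a,x_b])$ in place of $S(y)$.
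\end{theorem}

\begin{proof}
By \ref{budget} it is enough to prove the second statement. Suppose that
there are $n$ singular types. Surround them by disjoint compact
intervals $V_1,\dots,V_n$ in $(0,\infty)$, whose endpoints avoid the
countably many values that $\tau$ takes more than once. Cut each
$\tau^{-1}(V_i)$ into two intervals which both meet $N$ in positive
measure. By the choice of endpoints, both have positive $\ell$-measure.

We now have $2n$ non-overlapping intervals $X_1,\dots,X_{2n}$ inside
some $[x_a,x_b]$, and \ref{tree} applies to each. Costs are additive and
non-negative, so
$$e^{-D_y([x_a,x_b])/(2n)}\leq\prod_ie^{-D_y(X_i)/(2n)}
\leq\frac1{2n}\sum_ie^{-D_y(X_i)} .$$
The right side is integrable against $dy/y$, a contradiction.
\end{proof}

\begin{note}
The factor $2$ appears because a singular type has a cost on each of its
two sides. The next theorem, with $\Omega(y)=\log^{1+\epsilon}(e+y)$,
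shows that this factor cannot be increased. Like an example in
\cite{BB}, it rests on an entire function which decays as $|t|^{-1/2}$.
\end{note}

\begin{theorem}\label{sharp}
Let $\Omega\geq1$ be non-decreasing on $[0,\infty)$, with
$\Omega(2y)\leq\frac32\Omega(y)$ for large $y$ and
$\int_1^\infty dy/(y\,\Omega(y))<\infty$. There is an even Szeg\H o
measure with $e^{S(y)/2}=O(\Omega(y))$ as $y\to\infty$, for which
$\cD_1$ is not dense in $\cI_1$ and $1$ is a singular type.
\end{theorem}

\begin{proof}
Let $t_m$ run through the zeros of the Bessel function $J_0$, and put
$$\mu=\frac{dt}{\Omega(|t|)}+\sum_m\Omega(|t_m|)\,\delta_{t_m}.$$
We use Hankel's asymptotic formula, whose leading term in $\Real z\geq0$
is $\sqrt{2/(\pi z)}\,\cos(z-\pi/4)$. It shows that the $t_m$ are
separated and that $|J_0'(t_m)|\asymp|t_m|^{-1/2}$.

For $y\geq1$ we have $\Omega(|t|)\leq C\,\Omega(y)(1+|t|/y)^\gamma$ with
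$\gamma=\log_2\frac32<1$. So $\mu$ is a Szeg\H o measure, and both
$\Pi_{iy}[\mu]$ and $\Pi_{iy}[1/w]$ are $O(\Omega(y))$. Jensen's
inequality gives $e^{S(y)}=O(\Omega(y)^2)$.

The linear form
$$\Xi(F)=F(0)+\sum_m\frac{F(t_m)}{t_mJ_0'(t_m)}$$
is continuous on $\cI_1$, by \ref{chain}, the Cauchy-Schwarz inequality
and the convergence of $\sum1/(|t_m|\Omega(|t_m|))$. It vanishes on
$\cD_1$. Indeed $\Xi(F)$ is the sum of the residues of $F(z)/(zJ_0(z))$,
and on the large circles $|z|=\pi(j+\frac14)$ we have
$|J_0(z)|\geq c|z|^{-1/2}e^{|\Imag z|}$, whereas
$F(z)=O(|z|^{-2}e^{|\Imag z|})$.

On the other hand $J_0\in\cI_1$ and $\Xi(J_0)=1$. So $\cD_1$ is not
dense. Since $w(t)\geq c/(1+|t|)$, Lemma \ref{density} applies, and $1$
is a singular type.
\end{proof}

\section{Sonine spaces, $W_\la=W'_\la$, absolute continuity of the
string}

For a Dirichlet series $L$ we put
$d\mu_L=|L(\frac12+it)|^2dt/2\pi$. Our main theorem is the following.

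\begin{theorem}\label{main}
{\bf 1.} For every $0<\la<1$ one has $W_\la=W'_\la$. Hence
$K_\la=W_\la\perp Z_\la$ and $H\!P_\la=Z_\la$. The co-Poisson sums of
the functions in $C_c^\infty(\la,\La)$ are dense in $P_\la$.

{\bf 2.} The Hamiltonian of $\mu_\zeta$ has $\det H>0$ almost
everywhere. In the variable $a=\tau(x)$ the canonical system is
$$\frac{dA}{da}=-\frac z{h(a)}B,\qquad\frac{dB}{da}=z\,h(a)A,$$
where $h>0$, and $h$ and $1/h$ are locally integrable on $[0,\infty)$.
So the Krein string, which has length element $da/h$ and mass element
$h\,da$, is absolutely continuous with almost everywhere positive
density $h^2$.

{\bf 3.} There is a unitary operator $U$ of $K$ such that $UI=\cF_+U$
and $U(L^2(\la,\La))=P_\la$ for every $0<\la<1$.
\end{theorem}

We treat the arithmetic input in the generality needed later. Call a
somewhere absolutely convergent series $L(s)=1+\sum_{n\geq2}c_nn^{-s}$
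\emph{admissible} if, for some integer $r\geq0$, the function
$L_0(s)=(1-1/s)^rL(s)$ continues analytically, with polynomial growth,
to $\Real s\geq\frac12$. Products of Dirichlet $L$-series, and $\zeta$
in particular, are admissible.

\begin{lem}\label{lower}
If $L$ is admissible, there is $y_0$ such that
$\Pi_z[\log|L(\frac12+i\,\cdot)|]\geq-1$ for $|\Imag z|\geq y_0$.
\end{lem}

\begin{proof}
On the critical line $|L|=|L_0|$. For large $m$ the function
$L_0(s)/s^m$ is bounded in the half-plane, and $\log|s|$ is its own
Poisson integral there. So for $y>0$
$$\Pi_{t+iy}[\log|L(\tfrac12+i\,\cdot)|]\geq\log|L_0(\tfrac12+y+it)| .$$
The right side tends to $0$ as $y\to\infty$, uniformly in $t$.
\end{proof}

\begin{prop}\label{meansquare}
Let $L$ be admissible, with
$\int_{-T}^T|L(\frac12+it)|^2dt=O(T\log^2T)$. Then the Hamiltonian of
$\mu_L$ has $\det H>0$ almost everywhere, and $\cD_a$ is dense in
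$\cI_a$ for every $a>0$.
\end{prop}

\begin{proof}
A dyadic decomposition gives $\Pi_{iy}[\mu_L]=O(\log^2y)$. By
\ref{lower}, $\mu_L$ is a Szeg\H o measure with
$S(y)\leq2\log\log y+O(1)$. Theorem \ref{criterion} with $n=1$ shows
that there is no singular type. The density follows from \ref{density}
and \ref{lower}.

We also get $\det H>0$ almost everywhere on $(x_0,\infty)$, and it
remains to see that $x_0=0$. By \ref{evaluation} and \ref{lower}, a
function of $\cI_0$ tends to $0$ in both directions of the imaginary
axis. Being of type zero, it vanishes. So
$\int_0^{x_0}H_{11}=\pi k_{x_0}(0,0)=0$, which forces $x_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\int_{-T}^T|\zeta(\frac12+it)|^2dt=O(T\log T)$
\cite[Ch.~VII]{Tit}, Proposition \ref{meansquare} applies. The relation
$$\wh f(\tfrac12+it)=\zeta(\tfrac12+it)F(t)$$
identifies $K$ unitarily with $L^2(\mu_\zeta)$. Put $a=\log\La$. We use
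the following facts about this identification, from
\cite[\S4, \S6, Theorems 6.14, 6.19, 6.20]{Bur} and
\cite[Theorem 3.1]{Bur2}:
\begin{itemize}
\item $\cF_+$ becomes $F(t)\mapsto F(-t)$;
\item the co-Poisson sum of $\alpha\in C_c^\infty(0,\infty)$ becomes
$\wh\alpha(\frac12+it)$;
\item $P_\la$ becomes $\cI_a$;
\item $W'_\la=K_\la\ominus Z_\la$ becomes
$\cI_a^0=\{F\in\cI_a:F(i/2)=F(-i/2)=0\}$.
\end{itemize}

{\bf 1.} As $\alpha$ runs through $C_c^\infty(\la,\La)$, the function
$\wh\alpha(\frac12+it)$ runs through $\cD_a$, which is dense in $\cI_a$.
This is the statement on $P_\la$. The subspace $\cI_a^0$ is closed and
of finite codimension in $\cI_a$, so $\cD_a\cap\cI_a^0$ is dense in it.
Its two defining conditions read $\wh\alpha(0)=\wh\alpha(1)=0$. Hence
$W_\la=W'_\la$.

{\bf 2.} The measure is even, so $H$ is diagonal. As $\tau'>0$ almost
everywhere, $\tau$ has a locally absolutely continuous inverse. Put
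$h=\sqrt{H_{11}/H_{22}}$. Then $H\,dx=\diag(h,1/h)\,da$ and
$dx=(h+1/h)\,da$.

{\bf 3.} The map $g\mapsto\psi(v)=e^{v/2}g(e^v)$ is unitary from $K$ to
$L^2(\RR)$. It turns $I$ into $\psi(v)\mapsto\psi(-v)$, and
$L^2(\la,\La)$ into $L^2(-a,a)$. Let $Ug$ be the element of $K$ which
corresponds to
$$F(t)=\frac1{\sqrt{2\pi}}\int_0^\infty\Big(
\big(\psi(v)+\psi(-v)\big)\sqrt{h(v)}\,A(x_v,t)
-i\big(\psi(v)-\psi(-v)\big)\frac{B(x_v,t)}{\sqrt{h(v)}}\Big)dv .$$
By \ref{KdB}.c and \ref{chain}, $U$ is unitary and carries
$L^2(\la,\La)$ onto $P_\la$. Since $A$ is even and $B$ is odd in $t$, we
have $UI=\cF_+U$.
\end{proof}

\begin{note}
The projection of $f\in K$ to $P_\la$ has squared norm
$\int_\la^\La|U^{-1}f|^2$. It is therefore an absolutely continuous
function of $\la$.
\end{note}

The mean square of $\zeta$ is smaller than \ref{meansquare} requires. By
\ref{lower} and \ref{budget} we have, for large $y$,
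\begin{equation}\label{zetabudget}
D_y([x_a,x_b])\leq\log\log y+C\qquad(1/y\leq a<b).
\end{equation}
This yields more information on the density of the string.

\begin{theorem}\label{regular}
As $\delta\to0$:

{\bf 1.} For $a$ in a fixed compact subset of $(0,\infty)$ and some
$c>0$,
$$\int_a^{a+\delta}(h+1/h)=O\big(e^{-c\sqrt{\log(1/\delta)}}\big).$$

{\bf 2.} One has
$$\int_\delta^\infty|\log h(a+\delta)-\log h(a)|^2da
=O\big(\delta\,(\log\log(1/\delta))^2\big).$$
In particular $\log h$ is locally in the Sobolev space $H^\sigma$ on
$(0,\infty)$ for every $\sigma<\frac12$.
\end{theorem}

\begin{proof}
We work in the variable $a$, with $y=1/\delta$. Then $\ell$ becomes
Lebesgue measure, and $|\cdot|$ becomes the measure $\nu=(h+1/h)\,da$.

{\bf 1.} Let $J=[a,a+\delta]$ and $3J=[a-\delta,a+2\delta]$. Cut $3J$ at
the point which halves $\nu(J)$. Both pieces have length between
$\delta$ and $2\delta$. By \eqref{zetabudget} one of them has cost at
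most $\frac12(\log\log y+C)$. Apply \ref{local} to this piece, taking
for $E$ its part outside $J$. We get
$$\nu(3J)\geq\Big(1+\frac{c_1}{\sqrt{\log(1/\delta)}}\Big)\nu(J).$$
Repeat with $3J$ in place of $J$, until the length reaches
$\sqrt\delta$. The number of steps is of order $\log(1/\delta)$, each
gains at least the factor displayed, and the last interval has bounded
$\nu$-measure.

{\bf 2.} At $z=iy$ write $B/A=ir$, with $r>0$, and put
$\phi=\log(h/r)$. The system and \eqref{logderiv} give
$$(\log r)'=2y\sinh\phi,\qquad D_y(J)=2y\int_J(\cosh\phi-1).$$
Let $D=\log\log y+C$ and $d(a)=D_y([a,a+\delta])$. By
\eqref{zetabudget}, both $\int_\delta^\infty\phi^2$ and
$\int_\delta^\infty d(a)\,da$ are at most $\delta D$. From
$\sinh^2\phi=(\cosh\phi-1)(\cosh\phi+1)$ and the Cauchy-Schwarz
inequality,
$$|\log r(a+\delta)-\log r(a)|^2\leq d(a)(d(a)+4)\leq d(a)(D+4)
\qquad(a\geq\delta).$$
Since $\log h=\phi+\log r$, the integral in the statement is at most
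$3\delta D(D+6)$.
\end{proof}

\section{Dirichlet $L$-series, quadratic fields, abelian fields}

For a fixed Dirichlet character $\chi$ we use the classical bounds
\begin{equation}\label{moments}
\int_{-T}^T|L^{(j)}(\tfrac12+it,\chi)|^2dt=O(T\log^{2j+1}T)
\qquad(j=0,1).
\end{equation}
They follow from approximation by a partial sum of length $O(T)$ and the
mean value theorem of \cite{MV}. So \ref{meansquare} applies to every
Dirichlet $L$-series. For complex $\chi$ the measure is not even, which
is why we allowed non-diagonal Hamiltonians.

Let $\chi$ be even and primitive, of conductor $q>1$. Following
\cite{Bur}, let $W_\la^\chi\subset K_\la$ be the closure of the sums
$\sum_{n\geq1}\overline{\chi(n)}\,\alpha(u/n)/n$, with $\alpha$ smooth
and supported in $[\la,\La/q]$. Such a sum has Mellin transform
$L(s,\overline\chi)\wh\alpha(s)$. Let $Z_\la^\chi$ be the closed span of
the evaluators at the non-trivial zeros of $L(s,\chi)$, with their
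multiplicities.

\begin{theorem}
For every $0<\la<1/\sqrt q$ one has $K_\la=W_\la^\chi\perp Z_\la^\chi$.
\end{theorem}

\begin{proof}
The two spaces are orthogonal by \cite[6.29]{Bur}. Let $f\in K_\la$ be
orthogonal to $Z_\la^\chi$, and put $a=\log(\La/\sqrt q)$. The proof of
\cite[6.30]{Bur} shows, before any use is made of the size of $\la$,
that
$$\wh f(\tfrac12+it)=L(\tfrac12+it,\overline\chi)\,q^{it/2}F(t)$$
with $F$ entire of exponential type at most $a$. By \ref{meansquare},
applied to $L(s,\overline\chi)$, the function $F$ is a limit of
functions $F_j\in\cD_a$. Each $q^{it/2}F_j(t)$ equals
$\wh\alpha_j(\frac12+it)$ with $\alpha_j\in C_c^\infty(\la,\La/q)$. So
$f\in W_\la^\chi$.
\end{proof}

For a general $L$, call $a>0$ \emph{exceptional} if $\cD_a$ is not dense
among the entire functions of exponential type at most $a$ in
$L^2(\mu_L)$. This is the analogue of $W_\la\neq W'_\la$.

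\begin{theorem}
The zeta function of a quadratic field has no exceptional value, and its
Krein string is absolutely continuous with almost everywhere positive
density.
\end{theorem}

\begin{proof}
Its mean square is $O(T\log^2T)$ by Motohashi \cite{Mot}. Apply
\ref{meansquare}, and change variable as in \ref{main}.
\end{proof}

This case needs the full strength of \ref{criterion}. In higher degree
we replace the mean square by a geometric mean of local averages.

\begin{theorem}
A product $L$ of $n$ Dirichlet $L$-series, for instance the zeta
function of an abelian field of degree $n$, has at most $n-1$
exceptional values.
\end{theorem}

\begin{proof}
Put $w_0(t)=|L(\frac12+it)|^2$ and $\eta(t)=(1+t^2)^{-m}$, with an
integer $m$ so large that $\eta w_0$ is bounded. By \ref{lower},
$\mu=\eta w_0\,dt$ is a Szeg\H o measure satisfying the hypothesis of
\ref{density}. We claim that its costs satisfy, for fixed $0<a<b$,
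\begin{equation}\label{claim}
D_y([x_a,x_b])\leq2n\log\log y+O(1).
\end{equation}
Granting this, \ref{criterion} and \ref{density} show that $\cD_a$ is
dense in $\cI_a$, for the measure $\mu$, with at most $n-1$ exceptions.
Multiplication by $(z+i)^m$ identifies the functions of type at most $a$
in $L^2(w_0\,dt)$ with the elements of $\cI_a$ which vanish to order $m$
at $-i$. These form a closed subspace of finite codimension. An element
of $\cD_a$ in this subspace stays in $\cD_a$ after division by
$(z+i)^m$. So the density passes to $\mu_L$.

To prove \eqref{claim}, choose an even $\Phi\in\cD_{2a}$, non-negative
on $\RR$, with integral $1$. For $y\geq1$ put
$$v=1+(\Phi/\eta)*w_0,\qquad\Theta=\Phi*\frac{\Pi_{iy}}{\eta v}.$$
From $\eta(t)/\eta(u)\leq2^m/\eta(t-u)$ we get
$\int\Theta\,d\mu\leq2^m$. The function $\Theta$ is entire of
exponential type at most $2a$, and on $\RR$ it is positive and of
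polynomial growth. By Akhiezer's factorization theorem
\cite[Appendix~V]{Lev}, $\Theta=|F|^2$ on $\RR$, where $F$ has
exponential type at most $a$ and no zero in the upper half-plane.
Multiplying by $e^{-icz}$ with a suitable $c\geq0$, we arrange that
$F\in\cI_a$ and
$$\log|F(iy)|^2=2ay+\Pi_{iy}[\log\Theta].$$

The functions $\log(\Pi_{iy}/\eta)$ are Lipschitz, uniformly for
$y\geq1$. So Jensen's inequality gives
$\log\Theta\geq\log(\Pi_{iy}/\eta)-\Phi*\log v-C$. As
$\Pi_{iy}[\log\Pi_{iy}]=-\log(4\pi y)$, we find
$$\log k_{x_a}(iy,iy)\geq2ay-\log y-\Pi_{iy}[\log\eta]
-\Pi_{iy}[\Phi*\log v]-C.$$
For large $y$, Lemmas \ref{evaluation} and \ref{lower} give
$$\log k_{x_b}(iy,iy)\leq2by-\log y-\Pi_{iy}[\log\eta]+C.$$
Subtracting, and using Jensen's inequality again,
$$D_y([x_a,x_b])\leq n\log\Pi_{iy}[\Phi*v^{1/n}]+C.$$

For $j\in\ZZ$ let $M_j$ be the maximum of $|L(\frac12+it,\chi)|^2$ over
$j\leq t\leq j+1$ and over the $n$ factors of $L$. On a unit interval
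$\max|g|^2\leq\int(|g|^2+2|gg'|)$, so \eqref{moments} gives
$\sum_{|j|\leq T}M_j=O(T\log^2T)$. Since $\Phi/\eta$ decreases rapidly,
$v(u)\leq1+C\sum_j(1+|u-j|)^{-2n}M_j^n$, and hence
$v(u)^{1/n}\leq1+C\sum_j(1+|u-j|)^{-2}M_j$. Therefore
$$\Pi_{iy}[\Phi*v^{1/n}]\leq1+C\sum_j\Pi_{iy}(j)M_j=O(\log^2y).$$
This proves \eqref{claim}.
\end{proof}

\section{Open questions: higher degree, the density of the string}

For the Riemann zeta function and for Dirichlet $L$-series the question
of exceptional parameters is settled. Two further questions are not. In
degree at least three we have only bounded the number of exceptions, and
only in the abelian case. Theorem \ref{sharp} shows that a bound for
$e^{S(y)}$ by a high power of $\log y$ cannot by itself remove them.
Secondly, we have no closed formula for the function $h$, and we do not
know whether the exponent $\frac12$ in \ref{regular} is its exact local
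regularity.

\end{document}
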